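\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[The Bergman projection on the symmetrized polydisc]
{A short proof of the sharp $L^p$ range for the Bergman projection
on the symmetrized polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huo and Wick proved that the Bergman projection on the symmetrized polydisc
in $\C^n$ and the associated positive operator are $L^p$ bounded exactly when
$\frac{2n}{n+1}<p<\frac{2n}{n-1}$. We give a short, elementary proof.
Necessity follows from one rescaling and Fatou's lemma. Sufficiency follows
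from a pointwise kernel bound and Minkowski's inequality, without the theory
of weights.

\medskip
\noindent{\bf AMS Classification Numbers}: 32A25, 32A36, 32A50
\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega\subset\C^n$ with Lebesgue measure $dV$, write
$P_\Omega$ for the orthogonal projection of $L^2(\Omega)$ onto its holomorphic
subspace, and $K_\Omega$ for the kernel of this projection. The Bergman
projection $P_\Omega$ and its positive counterpart $P_\Omega^+$ act by
\[
P_\Omega f(z)=\int_\Omega K_\Omega(z,w)f(w)\,dV(w),\qquad
P^+_\Omega f(z)=\int_\Omega |K_\Omega(z,w)|f(w)\,dV(w).
\]
We call such an operator $T$ bounded on $L^p$ if $\|Tf\|_p\le C\|f\|_p$ for
all $f\in L^2\cap L^p$. Which exponents are allowed depends on the boundary
of $\Omega$. The survey \cite{Z} describes this problem, and
\cite{BCEM,DM,CM} treat it for various quotients by finite groups.

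The quotient considered here is the symmetrized polydisc $\G^n=\Phi(\D^n)$,
$n\ge2$, where $\D$ is the unit disc and the components of $\Phi$ are the $n$
elementary symmetric polynomials. Chen, Krantz, and Yuan \cite{CKY} found a
first interval of exponents for which $P_{\G^n}$ is bounded. Chen, Jin, and
Yuan \cite{CJY} enlarged it to $(\frac{2n}{n+1},\frac{2n}{n-1})$, and Huo and
Wick \cite{HW} showed that this interval is optimal.

\begin{thm}[Huo--Wick]\label{main}
Let $n\ge2$ and $1\le p\le\infty$. Each of the operators $P_{\G^n}$ and
$P^+_{\G^n}$ is bounded on $L^p(\G^n)$ precisely when
$\frac{2n}{n+1}<p<\frac{2n}{n-1}$.
\end{thm}

The only earlier proof of the full statement known to us is the one in
\cite{HW}. Its sufficiency part, like that of \cite{CJY}, rests on a
quantitative form \cite{RTW} of the Bekoll\'e--Bonami theorem \cite{BB}. Its
necessity part takes up most of that paper, because it must control the
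cancellation produced by anti-symmetric functions. It uses an inductive
decomposition of the kernel, an auxiliary operator on symmetric functions,
iterated partial fractions, and a comparison of $n!$ integrals.

The proof below needs none of these tools. It has three steps.
\begin{enumerate}
\item As in \cite{CKY,CJY,HW}, we pass to a weighted inequality on $\D^n$. By
duality we may take $p\ge2$, and the range in Theorem \ref{main} becomes
$(n-1)(p-2)<2$.
\item For sufficiency, we work in one variable at a time and dominate the
weighted operator by the unweighted one plus averages of dilations.
\item For necessity, we anti-symmetrize the indicator function of a polydisc
and shrink $n-1$ of its factors to the boundary point $1$. The projection is a
determinant, which after rescaling becomes block triangular and independent of
the last variable. Fatou's lemma then forces $|1-z|^{(n-1)(2-p)}$ to be
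integrable on $\D$.
\end{enumerate}

Several of the ideas have precedents. In step (2), the reduction to one
variable is from \cite{CKY,CJY}, and the splitting of the kernel follows the
classical treatment of power weights by Stein \cite{S}. Pointwise bounds for
the weighted kernel are also used for ball quotients in \cite{DM,CM}. In step
(3), the choice to concentrate $n-1$ variables at a boundary point comes from
\cite{HW}, whose test functions are built from derivatives of the kernel at
$(s,\dots,s,0)$. Rescaling to a model domain to prove irregularity is a method
of Barrett \cite{Ba}; see also \cite{KMPS}. The simplification here comes from
keeping the $n-1$ points distinct and taking the limit before integrating, so
that no cancellation has to be estimated.

Sections 2, 3, and 4 carry out the three steps. Section 5, which is not needed
for Theorem \ref{main}, applies the method to weak-type estimates.

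We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on the dimension
and the exponents involved, and $A\approx B$ when this holds in both
directions. Throughout, $m=n-1$, and $p'$ is the exponent conjugate to $p$.

\section{Transfer from $\G^n$ to $\D^n$}

The two lemmas of this section are standard, and we include their short
proofs. The fibers of $\Phi$ are the orbits of the group $\mathcal S_n$ of
coordinate permutations, and its complex Jacobian is
\[
\Delta(z)=\prod_{1\le j<k\le n}(z_j-z_k).
\]
Call $f$ \emph{anti-symmetric} if $f\circ\tau=\sgn(\tau)f$ for all
$\tau\in\mathcal S_n$. Up to null sets, $Uh=\Delta\cdot(h\circ\Phi)$ defines a
bijection from the measurable functions on $\G^n$ to the anti-symmetric
measurable functions on $\D^n$. A change of variables gives
\begin{equation}\label{norm}
\int_{\D^n}|Uh|^p|\Delta|^{2-p}\,dV=n!\int_{\G^n}|h|^p\,dV .
\end{equation}
The identity in the next lemma is a case of Bell's formula \cite{Be}.

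\begin{lem}\label{transfer}
For $h\in L^2(\G^n)$ we have $UP_{\G^n}h=P_{\D^n}Uh$ and
$|UP^+_{\G^n}h|\le P^+_{\D^n}|Uh|$.
\end{lem}

\begin{proof}
By \eqref{norm}, $U/\sqrt{n!}$ is unitary from $L^2(\G^n)$ onto the
anti-symmetric part of $L^2(\D^n)$, a subspace preserved by $P_{\D^n}$. It
matches the holomorphic functions on the two sides, since an anti-symmetric
holomorphic function is $\Delta$ times a symmetric one, and the latter
descends to $\G^n$. This proves the identity.

Write both sides of the identity as integrals against the arbitrary
anti-symmetric function $Uh$. Comparing the anti-symmetric parts of the
kernels gives the known formula (see \cite{EZ})
\[
\Delta(z)K_{\G^n}(\Phi(z),\Phi(w))\overline{\Delta(w)}
=\sum_{\tau\in\mathcal S_n}\sgn(\tau)K_{\D^n}(z,\tau w).
\]
For the inequality, take absolute values and integrate against the symmetric
function $|Uh(w)|/n!$.
\end{proof}

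We will deduce Theorem \ref{main} from the following two statements.

\begin{thm}\label{suff}
If $p\ge2$ and $m(p-2)<2$, then $P^+_{\D^n}$ is bounded on
$L^p(\D^n,|\Delta|^{2-p})$.
\end{thm}

\begin{thm}\label{nec}
Let $2\le p<\infty$, and suppose that every anti-symmetric $f\in L^2(\D^n)$
satisfies
\begin{equation}\label{hyp}
\int_{\D^n}|P_{\D^n}f|^p|\Delta|^{2-p}\,dV
\lesssim\int_{\D^n}|f|^p|\Delta|^{2-p}\,dV .
\end{equation}
Then $m(p-2)<2$.
\end{thm}

Indeed, $m(p-2)<2$ means $p<\frac{2n}{n-1}$. For $2\le p<\infty$, these
theorems, Lemma \ref{transfer}, and \eqref{norm} therefore give
\[
p<\tfrac{2n}{n-1}\ \Longrightarrow\ P^+_{\G^n}\text{ is $L^p$ bounded}
\ \Longrightarrow\ P_{\G^n}\text{ is $L^p$ bounded}
\ \Longrightarrow\ p<\tfrac{2n}{n-1}.
\]
Both operators have Hermitian kernels, so duality settles $1<p<2$. A bound on
$L^1$ or $L^\infty$ is impossible, because interpolation with $L^2$ would then
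bound $P_{\G^n}$ at an exponent already excluded. Theorem \ref{main} follows.

The proof of Theorem \ref{suff} uses the classical unweighted bound on the
disc (see \cite{FR}).

\begin{lem}\label{disc}
$P^+_\D$ is bounded on $L^p(\D)$ for $1<p<\infty$.
\end{lem}

\begin{proof}
Recall that $K_\D(z,w)=\pi^{-1}(1-z\bar w)^{-2}$. Let $\delta(z)=1-|z|^2$ and
$0<s<1$. Integrating over circles and putting $x=\delta(w)$, we get
\[
P^+_\D(\delta^{-s})(z)=\int_0^1\frac{x^{-s}\,dx}{1-(1-x)|z|^2}
\le\int_0^\infty\frac{x^{-s}\,dx}{\max\{x,\delta(z)\}}
=\frac{\delta(z)^{-s}}{s(1-s)}.
\]
The cases $s=1/p$ and $s=1/p'$ are the two hypotheses of Schur's test for the
function $\delta^{-1/(pp')}$.
\end{proof}

\section{Proof of Theorem \ref{suff}}

The operator $P^+_{\D^n}$ is the composition of $n$ copies of $P^+_\D$, one in
each variable. As a function of any one variable, $\Delta$ is a constant
multiple of a polynomial $Q(z)=\prod_{j=1}^m(z-a_j)$. By Fubini's theorem, it
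suffices to bound $P^+_\D$ on $L^p(\D,|Q|^{2-p})$ uniformly in
$a_1,\dots,a_m$. Put $\alpha=1-\frac2p\ge0$. We must then show that
\[
Tg(z)=\frac1\pi\int_\D\left|\frac{Q(w)}{Q(z)}\right|^{\alpha}
\frac{g(w)}{|1-z\bar w|^2}\,dV(w)
\]
satisfies $\|Tg\|_p\lesssim\|g\|_p$ for nonnegative $g\in L^p(\D)$. Extend $g$
by zero to $\C$.

Given $z,w\in\D$ with $Q(z)\ne0$, set $t_j=(w-a_j)/(z-a_j)$ and choose $j$
with $|t_j|$ largest. Then $|Q(w)/Q(z)|\le|t_j|^m$. Either $|t_j|\le2$, or else
\[
|1-z\bar w|\ge|w-z|=|t_j-1|\,|z-a_j|\ge\tfrac12|t_j|\,|z-a_j|.
\]
In both cases,
\[
\left|\frac{Q(w)}{Q(z)}\right|^{\alpha}\frac1{|1-z\bar w|^2}
\le\frac{2^{m\alpha}}{|1-z\bar w|^2}
+4\sum_{j=1}^m\frac{|t_j|^{m\alpha-2}}{|z-a_j|^2}\,\mathbf 1_{\{|t_j|>2\}}.
\]
Integrate against $g(w)$, using $t=t_j$ as the variable in the $j$th term of
the sum:
\[
Tg(z)\lesssim P^+_\D g(z)
+\sum_{j=1}^m\int_{|t|>2}|t|^{m\alpha-2}\,g\big(a_j+t(z-a_j)\big)\,dV(t).
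\]
The function $z\mapsto g(a_j+t(z-a_j))$ has norm $|t|^{-2/p}\|g\|_p$ in
$L^p(\C)$. Hence Lemma \ref{disc} and Minkowski's inequality give
\[
\|Tg\|_p\lesssim\Big(1+\int_{|t|>2}|t|^{m\alpha-2-2/p}\,dV(t)\Big)\|g\|_p .
\]
The integral does not involve the $a_j$. It converges because the hypothesis
$m(p-2)<2$ says that $m\alpha<2/p$. \qed

\section{Proof of Theorem \ref{nec}}

Let $B\subset\C^n$ be the polydisc with center $(1,2,\dots,m,0)$ and all radii
equal to $\frac13$. For $0<\eps<\frac1{3n}$, put
\[
\psi_\eps(\zeta)=(1-\eps\zeta_1,\dots,1-\eps\zeta_m,\zeta_n),\qquad
B_\eps=\psi_\eps(B),\qquad
f_\eps=\sum_{\tau\in\mathcal S_n}\sgn(\tau)\mathbf 1_{\tau B_\eps}.
\]
The polydisc $B_\eps$ has center $b=(1-\eps,\dots,1-m\eps,0)$, and its factors
are pairwise disjoint discs in $\D$. So the sets $\tau B_\eps$ are disjoint,
and the anti-symmetric function $f_\eps$ has modulus $1$ on their union. By
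the mean value property,
\[
P_{\D^n}f_\eps(z)
=V(B_\eps)\sum_{\tau\in\mathcal S_n}\sgn(\tau)K_{\D^n}(z,\tau b)
=9^{-n}\eps^{2m}\det\big[(1-z_jb_k)^{-2}\big]_{j,k=1}^n .
\]
Substitute $z=\psi_\eps(\zeta)$, and move one factor $\eps^2$ into each of the
first $m$ rows. This gives $(P_{\D^n}f_\eps)\circ\psi_\eps=9^{-n}F_\eps$,
where, in block form,
\begin{equation}\label{block}
F_\eps(\zeta)=\det\begin{pmatrix}
\big[(\zeta_j+k-\eps k\zeta_j)^{-2}\big]_{j,k\le m}&[\eps^2]_{j\le m}\\[6pt]
\big[(1-\zeta_n+\eps k\zeta_n)^{-2}\big]_{k\le m}&1
\end{pmatrix}.
\end{equation}
The same substitution gives $|\Delta\circ\psi_\eps|=\eps^{m(m-1)/2}W_\eps$,
where
\[
W_\eps(\zeta)=\prod_{j<k\le m}|\zeta_j-\zeta_k|\,
\prod_{j\le m}|1-\zeta_n-\eps\zeta_j| .
\]
On $B$, every factor of $W_\eps$ lies between $\frac13$ and $n$, so
$W_\eps\approx1$ there.

Apply \eqref{hyp} to $f_\eps$ and change variables by $\psi_\eps$ on both
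sides. The powers of $\eps$ coming from the Jacobian and from the weight are
the same on the two sides, and we are left with
\begin{equation}\label{uniform}
\int_{\psi_\eps^{-1}(\D^n)}|F_\eps|^pW_\eps^{2-p}\,dV
\lesssim\int_BW_\eps^{2-p}\,dV\lesssim1 .
\end{equation}

Now let $\eps\to0$, and let $\HH$ denote the open right half-plane. Each point
$\zeta=(\zeta',\zeta_n)$ of $\HH^m\times\D$ lies in $\psi_\eps^{-1}(\D^n)$ for
all small $\eps$. At such a point the matrix in \eqref{block} converges to a
block triangular matrix, so
\[
F_\eps(\zeta)\longrightarrow
F(\zeta')=\det\big[(\zeta_j+k)^{-2}\big]_{j,k=1}^m .
\]
Fatou's lemma, applied to \eqref{uniform}, yields
\[
\Big(\int_{\HH^m}|F(\zeta')|^p\prod_{j<k\le m}|\zeta_j-\zeta_k|^{2-p}
\,dV(\zeta')\Big)
\Big(\int_\D|1-\zeta_n|^{m(2-p)}\,dV(\zeta_n)\Big)<\infty .
\]
The rational function $F$ is not identically zero: if we multiply the $j$th
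row of its matrix by $(\zeta_j+j)^2$ and let $\zeta'\to(-1,\dots,-m)$, we
obtain the identity matrix. Thus $F\ne0$ almost everywhere, and the first
integral is positive. The second integral is therefore finite. Since $\D$
contains a sector with vertex $1$, this forces $m(p-2)<2$. \qed

\section{Some remarks}

\noindent\textbf{1.} Huo and Wick \cite[Section 5]{HW} suggest weak-type
estimates at the endpoints as another route to Theorem \ref{main}. The method
of Section 4 shows that $P_{\G^n}$ is of weak type at neither endpoint.

Suppose that $P_{\G^n}$ is of weak type $(q,q)$, where $1<q<\infty$, and put
$p=q'$. If $h$ is bounded and vanishes outside a set $E$, then for
$g\in L^2\cap L^q$,
\[
|\langle P_{\G^n}h,g\rangle|\le\|h\|_\infty\int_E|P_{\G^n}g|\,dV
\lesssim\|h\|_\infty V(E)^{1/p}\|g\|_q .
\]
Hence $\|P_{\G^n}h\|_p\lesssim\|h\|_p$ whenever $|h|\approx\|h\|_\infty$ on
$E$. This applies to $h=U^{-1}f_\eps$, because $W_\eps\approx1$ on $B$. So
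\eqref{hyp} holds for the functions $f_\eps$, which is all that Section 4
used. This excludes $p=\frac{2n}{n-1}$, that is, $q=\frac{2n}{n+1}$.

\medskip
\noindent\textbf{2.} For the other endpoint, let $q=\frac{2n}{n-1}$ and
$p=\frac{2n}{n+1}$. Center $B$ at $(1,\dots,n)$ and substitute
$z_j=1-\eps\zeta_j$ in all $n$ variables. Then
$|\Delta(z)|=\eps^{n(n-1)/2}|\Delta(\zeta)|$, and the same steps give
\[
\int_{\HH^n}|G|^p|\Delta|^{2-p}\,dV<\infty,\qquad
G(\zeta)=\det\big[(\zeta_j+k)^{-2}\big]_{j,k=1}^n .
\]
As $\zeta_n\to\infty$, the function $\zeta_n^2G$ tends to the same determinant
with its last row replaced by ones. This limit is a nonzero rational function
of $\zeta'$, since the test used for $F$ turns its matrix into a triangular
one with unit diagonal. So, for almost every $\zeta'$, the integrand is
asymptotic to a positive multiple of $|\zeta_n|^{-2p+m(2-p)}=|\zeta_n|^{-2}$.
This is not integrable at infinity in $\HH$, a contradiction.

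\end{document}
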